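\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{A Short Proof of the Inner Bound for Broadcast Channels with Privacy Leakage Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the Goldfeld--Kramer--Permuter inner bound for the broadcast channel (BC) with a common message, two private messages and two leakage constraints. The proof starts from a Marton code designed without regard to secrecy and operated at its full sum rate. A receiver that guesses the other user's message has then decoded all three messages, and a three-line strong converse bounds the probability of this event. The exponent of that bound is exactly the secrecy term of the region, so hashing each private message completes the code. The leakage is analysed for one fixed codebook and does not depend on how the encoder selects its codewords. No uniformity or resolvability lemma, rate splitting or Fourier--Motzkin elimination is needed. The whole region is obtained with the leakage constraints in a stronger, unnormalized form.
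\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, hashing, Marton's inner bound, privacy leakage, strong converse.
\end{IEEEkeywords}

\section{Introduction}

A transmitter that serves two receivers may wish to limit what each of them learns about the message of the other. Goldfeld, Kramer and Permuter \cite{GKP} studied this problem with a separate leakage budget for each private message. Their main theorem is an inner bound that interpolates between Marton's region and the known regions for confidential messages. It also supplies the direct part of each of their capacity results. We show that this theorem follows in a few lines from Marton coding without secrecy.

\subsection{Past Work}

Wyner \cite{Wyner} and Csisz\'ar and K\"orner \cite{CK} treated a single confidential message. For two such messages, Liu \emph{et al.} \cite{LMSY} combined wiretap coding with Marton coding \cite{Marton,EGvdM}. The obstacle in this combination is that a Marton encoder selects its codewords jointly, so that their distribution under a fixed codebook is hard to describe.

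The proof in \cite{GKP} controls this distribution with a likelihood encoder and a Uniform Approximation Lemma. It further uses three entropy lemmas, an auxiliary decoder at the unintended receiver, a selection lemma, and the elimination of six auxiliary rates. For two fully confidential messages, strong secrecy was obtained through resolvability in \cite{BMS}. The recent work \cite{BGSS}, which allows quantum outputs, proves a bipartite resolvability theorem for the likelihood encoder. The random binning framework of \cite{OSRB} offers another route to results of this type. It approximates the joint law of several bin indices, transfers the analysis from a source model to the channel, and then removes the shared randomness. All these methods establish secrecy by approximating a distribution that the random code induces. In a different model, with an external eavesdropper, \cite{TOA} showed that Marton coding alone can provide individual secrecy.

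Our outer layer is the familiar one of inverting a hash function in front of a channel code \cite{Csiszar,HM,BTV,TV}. The closest earlier argument is that of Matsumoto and Hayashi \cite[Section 4]{MH}. For one confidential message and a common message, they bound the leakage of a fixed code in terms of its total size. They note that their bound falls short when the eavesdropper could decode the common layer at a higher rate than the legitimate receiver.

\subsection{Model and Approach}

We keep the model of \cite{GKP}, in which both receivers know the code. The proof has three steps.
\begin{enumerate}
\item Raise the private rates until Marton's sum-rate constraint is tight, and fix a reliable code near these rates.
\item Bound the probability that a receiver decodes its own messages and also guesses the remaining one.
\item Hash the messages down to the desired rates.
\end{enumerate}
The contribution lies in the first two steps. At the full sum rate, a count of the cloud centers gives the required exponent for both users at once, and no distribution has to be approximated. The two supporting lemmas adapt known arguments, which are credited in Section~\ref{sec:lemmas}. Both are proved here, and the only non-elementary result that we quote is Hoeffding's inequality. The outer bound of \cite{GKP} is not revisited.

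\subsection{Organization}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:lemmas} states the two lemmas. The problem and the inner bound appear in Section~\ref{sec:result}. Sections~\ref{sec:special} and \ref{sec:example} give special cases and an example. The leakage analysis is in Section~\ref{sec:proofs}, and Section~\ref{sec:summary} concludes. The Appendix constructs the Marton code.

\section{Notations and Preliminary Definitions}\label{sec:notation}

\subsection{Notations}

Alphabets are finite and logarithms are to base 2. We write $[k]=\{1,\ldots,k\}$ and $x^+=\max\{x,0\}$. Boldface letters are sequences of length $n$. The index $i$ ranges over $\{0,1,2\}$, the index $j$ over $\{1,2\}$, and $\bar j=3-j$. If $k$ divides $K$, a map $g:[K]\to[k]$ is \emph{balanced} when every point of $[k]$ has $K/k$ preimages.

Fix a BC $W_{Y_1,Y_2|X}$ and a probability mass function (PMF) $Q_{U_0,U_1,U_2,X}$, and let $Q$ be the resulting joint PMF. Expressions such as $Q(\by_j|\bu_0)$ denote $n$-fold products of its marginals and conditionals. Conditionals given null events are fixed arbitrarily. To \emph{send} a triple $\bu=(\bu_0,\bu_1,\bu_2)$ means to draw the channel input from $Q(\mathbf{x}|\bu)$. We write $Q(\by_j|\bu)$ for the resulting law of $\bY_j$.

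\subsection{Information Quantities}

With respect to $Q$, define
\begin{align*}
C&=\min\{I(U_0;Y_1),I(U_0;Y_2)\}, & J&=I(U_1;U_2|U_0),\\
A_j&=I(U_j;Y_j|U_0), & B_j&=I(U_1,U_2;Y_j|U_0),
\end{align*}
and
\begin{align*}
R_\Sigma&=C+A_1+A_2-J,\\
S_j&=I(U_j;Y_j|U_0)-I(U_j;U_{\bar j},Y_{\bar j}|U_0).
\end{align*}
By the chain rule, $B_{\bar j}=A_{\bar j}+I(U_j;Y_{\bar j}|U_0,U_{\bar j})$ and $S_j=A_j-J-I(U_j;Y_{\bar j}|U_0,U_{\bar j})$. Hence
\begin{equation}
S_j=R_\Sigma-C-B_{\bar j}.\label{eq:identity}
\end{equation}

\begin{definition}[Marton Polytope]
$\mathcal{P}(Q)$ is the set of $(R_0,R_1,R_2)\in\mathbb{R}_+^3$ with
\begin{subequations}\label{eq:polytope}
\begin{align}
R_0&\le C,\\
R_0+R_j&\le C+A_j,\qquad j=1,2,\label{eq:single}\\
R_0+R_1+R_2&\le R_\Sigma.\label{eq:sum}
\end{align}
\end{subequations}
\end{definition}

\section{Two Coding Lemmas}\label{sec:lemmas}

\subsection{Marton Coding}

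The first lemma is Marton's coding theorem with a common message, and it involves no secrecy. Its statement records two ordinary features of the code: there are few cloud centers, and the channel outputs are typical.

\begin{lemma}[Marton Code]\label{lem:marton}
Let $(r_0,r_1,r_2)\in\mathcal{P}(Q)$ and $\delta>0$. There is a $c>0$ such that the following holds for all large $n$ and all positive integers $K_i\le 2^{n(r_i-8\delta)^+}$ with $K=K_0K_1K_2>1$. There are triples $\bu(v)$, indexed by $v\in[K_0]\times[K_1]\times[K_2]$, and decoders $\psi_j:\mathcal{Y}_j^n\to[K_0]\times[K_j]$ such that:
\begin{enumerate}
\item The set $\mathcal{D}$ of all centers $\bu_0(v)$ has $|\mathcal{D}|\le 2^{nC}$.
\item Let $V=(V_0,V_1,V_2)$ be uniform and let $\bu(V)$ be sent. The event $\cG$ that, for $j=1,2$,
\begin{subequations}
\begin{align}
\psi_j(\bY_j)&=(V_0,V_j),\label{eq:decode}\\
Q\big(\bY_j\big|\bu(V)\big)&\le 2^{n(B_j+\delta)}Q\big(\bY_j\big|\bu_0(V)\big),\label{eq:typical}
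\end{align}
\end{subequations}
has probability at least $1-2^{-cn}$.
\end{enumerate}
\end{lemma}

The Appendix proves the lemma by the second moment method of \cite{EGvdM}, with the likelihood-ratio weights of \cite{LYV}. The associated change of measure is as in \cite{YAG13,BGSS}, and the encoder picks its best candidate as in \cite{LCV}. The messages are random labels on nested indices, in the spirit of \cite{OSRB}. This makes the four inequalities in \eqref{eq:polytope} appear directly, one for each way in which two candidates can overlap.

\subsection{Hashing}

The second lemma converts a bound on the probability of guessing into a bound on leakage.

\begin{lemma}[Hashing Lemma]\label{lem:hash}
Let $V$ be uniform on $[K]$, let $Z$ be a finite-valued random variable, and let $\cG$ be an event with
\begin{equation}
\sum_z\max_v\Prb(V=v,Z=z,\cG)\le\beta.\label{eq:guess}
\end{equation}
For every divisor $k$ of $K$ there is a balanced map $g:[K]\to[k]$ such that
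\begin{equation}
I\big(g(V);Z\big)\le\log(1+k\beta)+\Prb(\cG^c)\log(1+k).\label{eq:hash}
\end{equation}
\end{lemma}

This is a form of privacy amplification \cite{BBCM,Hayashi}. The statement and its proof in Section~\ref{sec:hashproof} follow the channel version of the leftover hash lemma in \cite{TV}. We keep the term $\log(1+k\beta)$ instead of linearizing it, so that the bound also covers positive leakage rates.

\section{Broadcast Channels with Privacy Leakage Constraints}\label{sec:result}

\subsection{Problem Setting}

\begin{definition}[Code]
An $(n,R_0,R_1,R_2)$ code has independent messages $M_i$, uniform on $[\lfloor 2^{nR_i}\rfloor]$. A stochastic encoder maps them to the input of $n$ memoryless channel uses, and decoder $j$ estimates $(M_0,M_j)$ from $\bY_j$. The probability that at least one decoder errs is $P_{\mathsf e}$.
\end{definition}

\begin{definition}[Leakage-Capacity Region]
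Let $L_1,L_2\ge0$. A rate triple is $(L_1,L_2)$-achievable if, for every $\epsilon>0$, codes of these rates and of arbitrarily large length satisfy $P_{\mathsf e}\le\epsilon$ and $\frac1nI(M_j;\bY_{\bar j})\le L_j+\epsilon$ for $j=1,2$. The closure of the set of such triples is $\mathcal{C}(L_1,L_2)$.
\end{definition}

All information terms refer to one fixed code, which is therefore known to both receivers.

\subsection{Inner Bound}

Let $\mathcal{R}_{\mathsf I}(L_1,L_2)$ be the closure of the union, over all $Q_{U_0,U_1,U_2,X}$, of the triples in $\mathcal{P}(Q)$ that satisfy
\begin{equation}
R_j\le S_j+L_j,\qquad j=1,2.\label{eq:leak}
\end{equation}
The six inequalities in \eqref{eq:polytope} and \eqref{eq:leak} are those of \cite[Theorem 1]{GKP}.

\begin{theorem}[Inner Bound]\label{thm:main}
For every BC and all $L_1,L_2\ge0$,
\begin{equation}
\mathcal{R}_{\mathsf I}(L_1,L_2)\subseteq\mathcal{C}(L_1,L_2).\label{eq:inclusion}
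\end{equation}
More precisely, let $(R_0,R_1,R_2)\in\mathcal{P}(Q)$ satisfy \eqref{eq:leak}, and let $\gamma>0$. There is a $c>0$ such that, for all large $n$, some code with rates $(R_i-\gamma)^+$ has
\begin{equation}
P_{\mathsf e}\le2^{-cn},\qquad I(M_j;\bY_{\bar j})\le nL_j+2^{-cn},\quad j=1,2.\label{eq:strong}
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:mainproof}. Its idea is to read \eqref{eq:identity} operationally. If Receiver 2 guesses the private message of Receiver 1, then it knows all three messages, whose total rate is $R_\Sigma$. But the code has at most $2^{nC}$ centers, and Receiver 2 can distinguish only about $2^{nB_2}$ inputs around each. As in the strong converse of Wolfowitz \cite{Wolfowitz}, the guess succeeds with probability at most about $2^{-n(R_\Sigma-C-B_2)}=2^{-nS_1}$.

\begin{remark}[Choice of Encoder]
The leakage analysis applies to any code with the two properties in Lemma~\ref{lem:marton}, whichever rule selects its codewords. For \eqref{eq:inclusion} it is enough that $\Prb(\cG)\to1$. The exponential decay is used only for \eqref{eq:strong}.
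\end{remark}

\section{Special Cases}\label{sec:special}

\subsection{Two Confidential Messages}

Take $R_0=L_1=L_2=0$. Since $S_j\le A_j-J$, the constraints \eqref{eq:polytope} follow from $0\le R_j\le S_j$. Theorem~\ref{thm:main} thus gives the region of \cite{LMSY} with strong secrecy, as in \cite{BMS}.

\subsection{Channels with Known Leakage-Capacity Regions}

The choice $U_1=Y_1$ gives the region that \cite{GKP} shows to be optimal for semi-deterministic BCs. A constant $U_2$ and $R_2=0$ give the optimal region for a degraded message set. By \eqref{eq:strong}, neither region shrinks if one requires $I(M_j;\bY_{\bar j})\le nL_j+o(1)$.

\section{Example}\label{sec:example}

The Blackwell BC has input $X\in\{0,1,2\}$ and outputs $Y_1=\ind_{\{X=1\}}$ and $Y_2=\ind_{\{X=0\}}$. Let $X$ be uniform, $U_0$ constant and $U_j=Y_j$. Then $C=0$, $R_\Sigma=\log3$ and $B_j=H(Y_j)=\log3-\frac23$. A code at the full sum rate has about $3^n$ message pairs, while each receiver has about $3^n2^{-2n/3}$ typical outputs. Its guess of the other message succeeds with probability at most about $2^{-2n/3}$, and indeed $S_j=\frac23$.

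\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:hash}}\label{sec:hashproof}

Let $p(v|z)$ be the conditional PMF of $V$ given $Z$. For a balanced $g$ the variable $g(V)$ is uniform, so
\[
I\big(g(V);Z\big)=\E\log\Big(k\sum_{v}p(v|Z)\,\ind_{\{g(v)=g(V)\}}\Big).
\]
Choose $g$ uniformly among the balanced maps. Two distinct points then have the same image with probability $\frac{K/k-1}{K-1}\le\frac1k$. Therefore
\begin{align*}
\E_g\,I\big(g(V);Z\big)
&\stackrel{(a)}\le\E\log\big(1+k\,p(V|Z)\big)\\
&\stackrel{(b)}\le\log\big(1+k\,\E[p(V|Z)\ind_{\cG}]\big)\\
&\qquad+\Prb(\cG^c)\log(1+k)
\end{align*}
where:\\
(a) is Jensen's inequality for the average over $g$;\\
(b) uses $p\le1$ on $\cG^c$, and then Jensen's inequality again.

Finally, since $\sum_vp(v|z)=1$, \eqref{eq:guess} gives
\[
\E[p(V|Z)\ind_{\cG}]=\sum_{z}\sum_vp(v|z)\,\Prb(V=v,Z=z,\cG)\le\beta.
\]
Some $g$ is at least as good as the average, which proves \eqref{eq:hash}.\hfill$\blacksquare$

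\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

It suffices to prove \eqref{eq:strong}, since $\gamma$ is arbitrary and $\mathcal{C}(L_1,L_2)$ is closed. Set $\delta=\gamma/26$, and let $k_i=\lfloor2^{n(R_i-\gamma)^+}\rfloor$ be the sizes of the message sets. We may assume that some $k_i>1$, as otherwise every code satisfies \eqref{eq:strong}.

\textbf{Filling the Sum Rate:} Increase $R_1$ as far as $\mathcal{P}(Q)$ allows, then do the same with $R_2$, and call the resulting point $(r_0,r_1,r_2)$. If \eqref{eq:sum} were slack there, both increases would have been stopped by \eqref{eq:single}. The sum of the rates would then be $2C-R_0+A_1+A_2\ge R_\Sigma$, a contradiction. Thus $r_0+r_1+r_2=R_\Sigma$.

Let $K_i$ be the largest multiple of $k_i$ that does not exceed $2^{n(r_i-8\delta)^+}$. Since $k_i$ itself does not exceed this bound, $K_i$ is at least half of it. Hence
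\begin{equation}
K=K_0K_1K_2\ge\tfrac18\,2^{n(R_\Sigma-24\delta)}.\label{eq:K}
\end{equation}
Fix a code from Lemma~\ref{lem:marton} with these sizes, and let $V$, $\bY_j$, $\mathcal{D}$, $\cG$ and $c$ be as in that lemma.

\textbf{Guessing Probability:} Fix $v_1$ and $\by_2$. Let $v$ be the triple with private component $v_1$ and with $(v_0,v_2)=\psi_2(\by_2)$. Then
\begin{align*}
\Prb(V_1=v_1,\bY_2=\by_2,\cG)
&\stackrel{(a)}=\Prb(V=v,\bY_2=\by_2,\cG)\\
&\stackrel{(b)}\le K^{-1}2^{n(B_2+\delta)}Q\big(\by_2\big|\bu_0(v)\big)\\
&\le K^{-1}2^{n(B_2+\delta)}\sum_{\bu_0\in\mathcal{D}}Q(\by_2|\bu_0)
\end{align*}
where:\\
(a) holds because \eqref{eq:decode} determines $(V_0,V_2)$ on $\cG$;\\
(b) holds because the probability is at most $K^{-1}Q(\by_2|\bu(v))$, and is zero unless $(v,\by_2)$ satisfies \eqref{eq:typical}.

The last line does not depend on $v_1$. Summing it over $\by_2$ and using $|\mathcal{D}|\le2^{nC}$, \eqref{eq:K} and \eqref{eq:identity}, we obtain
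\begin{align}
\sum_{\by_2}\max_{v_1}\Prb(V_1=v_1,\bY_2=\by_2,\cG)&\le K^{-1}2^{n(C+B_2+\delta)}\nonumber\\
&\le8\cdot2^{-n(S_1-25\delta)}.\label{eq:beta}
\end{align}

\textbf{Leakage Analysis:} Apply Lemma~\ref{lem:hash} to $(V_1,\bY_2)$, with $\beta$ equal to the right side of \eqref{eq:beta}, to obtain a balanced map $g_1:[K_1]\to[k_1]$. If $k_1=1$, nothing is leaked. Otherwise \eqref{eq:leak} gives $k_1\le2^{n(S_1+L_1-26\delta)}$, so that $k_1\beta\le8\cdot2^{n(L_1-\delta)}$. Since $2^{nL_1}\ge1$, in both cases
\begin{align}
I\big(g_1(V_1);\bY_2\big)&\le nL_1+\log\big(1+8\cdot2^{-n\delta}\big)\nonumber\\
&\qquad+2^{-cn}(1+nR_1).\label{eq:final}
\end{align}
Exchanging the users yields $g_2:[K_2]\to[k_2]$ with the corresponding bound. Let $g_0:[K_0]\to[k_0]$ be any balanced map.

\textbf{Final Code:} Given $(m_0,m_1,m_2)$, the encoder draws each $V_i$ uniformly and independently from $g_i^{-1}(m_i)$ and sends $\bu(V)$. Decoder $j$ applies $(g_0,g_j)$ to $\psi_j(\bY_j)$. As the maps are balanced, $V$ is uniform. So $(V,\bY_1,\bY_2)$ has exactly the law analysed above, and $M_i=g_i(V_i)$. Consequently $P_{\mathsf e}\le\Prb(\cG^c)\le2^{-cn}$, and the leakages obey \eqref{eq:final} and its counterpart. This gives \eqref{eq:strong} for all large $n$ after decreasing $c$.\hfill$\blacksquare$

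\section{Summary and Concluding Remarks}\label{sec:summary}

The inner bound of \cite{GKP} was reduced to Marton coding without secrecy. At the full sum rate, reliability and the number of cloud centers already make each private message hard to guess at the other receiver. The guessing exponent is $S_j$, and hashing turns it into the constraint $R_j\le S_j+L_j$. Because the argument concerns a fixed code, the distribution of the indices chosen by the encoder never has to be studied.

\appendix[Proof of Lemma \ref{lem:marton}]

\textbf{Codebook:} Let $N_0=\lceil2^{n(C-2\delta)}\rceil$, $N_j=\lceil2^{n(A_j-2\delta)}\rceil$ and $N=N_0N_1N_2$. Draw independent centers $\bU_0(a)$, $a\in[N_0]$, from $Q(\bu_0)$. Given the centers, draw independent satellites $\bU_j(a,b)$, $b\in[N_j]$, from $Q(\bu_j|\bU_0(a))$. For large $n$ we have $N_0\le2^{nC}$, which is the first property.

Independently of the codewords, draw independent uniform labels $f_0(a)\in[K_0]$ and $f_j(a,b)\in[K_j]$. Each of the $N$ indices $t=(a,b_1,b_2)$ then has a triple and a label,
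\begin{align*}
\bU(t)&=\big(\bU_0(a),\bU_1(a,b_1),\bU_2(a,b_2)\big),\\
f(t)&=\big(f_0(a),f_1(a,b_1),f_2(a,b_2)\big).
\end{align*}

\textbf{Decoder $\psi_j$:} Find the unique $a$ that satisfies \eqref{eq:test0}, and then the unique $b$ that satisfies \eqref{eq:test1}:
\begin{subequations}\label{eq:tests}
\begin{align}
Q\big(\by_j\big|\bU_0(a)\big)&\ge2^{n(C-\delta)}Q(\by_j),\label{eq:test0}\\
Q\big(\by_j\big|\bU_0(a),\bU_j(a,b)\big)&\ge2^{n(A_j-\delta)}Q\big(\by_j\big|\bU_0(a)\big).\label{eq:test1}
\end{align}
\end{subequations}
Output $(f_0(a),f_j(a,b))$, or $(1,1)$ if either search fails.

\textbf{Encoder:} Given the codewords, let $s_t$ be the probability, when $\bU(t)$ is sent, that for both $j$ decoder $j$ finds $(a,b_j)$ and \eqref{eq:typical} holds with $\bU(t)$ in place of $\bu(V)$. Note that $s_t$ does not depend on the labels. The triple assigned to $v$ is $\bU(t)$, where $t$ maximizes $s_t$ subject to $f(t)=v$. Call this maximum $s(v)$. If no index has label $v$, use any $t$ and set $s(v)=0$.

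For every realization of the code, $\Prb(\cG)\ge K^{-1}\sum_vs(v)$. It therefore suffices to show that $\E s(v)\ge1-2^{-cn}$ for each $v$.

Fix $v$ and put $\lambda=2^{n(J+\delta)}$. Let $\Lambda_t$ be the ratio
\[
\frac{Q(\bu_1,\bu_2|\bu_0)}{Q(\bu_1|\bu_0)\,Q(\bu_2|\bu_0)}
\]
evaluated at $\bU(t)$, and define
\[
w_t=K\,\ind_{\{f(t)=v\}}\,\Lambda_t\,\ind_{\{\Lambda_t\le\lambda\}},\qquad w=\frac1N\sum_tw_t.
\]
We have $w_ts_t\le w_ts(v)$ and $s(v)^2\le s(v)$. The Cauchy--Schwarz inequality thus gives
\begin{equation}
\frac1N\sum_t\E[w_ts_t]\le\E[w\,s(v)]\le\sqrt{\E w^2\cdot\E s(v)}.\label{eq:cs}
\end{equation}
It remains to estimate the left side and $\E w^2$.

\textbf{First Moment:} Averaging over the labels shows that $\E[w_ts_t]=\E[\Lambda_t\ind_{\{\Lambda_t\le\lambda\}}s_t]$. The factor $\Lambda_t$ changes the law of $\bU(t)$ to $Q(\bu_0,\bu_1,\bu_2)$, while the other codewords are still generated as before. Under this law, with $\bU(t)$ sent, $1-\E[w_ts_t]$ is at most the probability that one of the following occurs.
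\begin{enumerate}
\item \emph{The transmitted triple violates $\Lambda_t\le\lambda$, \eqref{eq:typical} or \eqref{eq:tests}.} These are seven inequalities in total. The letters of $(\bU(t),\bY_1,\bY_2)$ are independent with law $Q$. So each violation requires an average of $n$ bounded, independent and identically distributed log-likelihood ratios to deviate by more than $\delta$ from its mean. The means are $J$, $B_j$, $I(U_0;Y_j)\ge C$ and $A_j$. By Hoeffding's inequality \cite{Hoeffding}, a one-sided deviation has probability at most $e^{-2n\delta^2/D^2}$ when the summands lie in an interval of length $D$.

\item \emph{Another center passes \eqref{eq:test0}.} Such a center is independent of $\bY_j$, and the left side of \eqref{eq:test0} has mean $Q(\by_j)$. By Markov's inequality it passes with probability at most $2^{-n(C-\delta)}$. There are $N_0-1\le2^{n(C-2\delta)}$ other centers, so the total is at most $2^{-n\delta}$ per decoder.

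\item \emph{Another satellite of $\bU_0(a)$ passes \eqref{eq:test1}.} The same argument, conditioned on $\bU_0(a)$, gives at most $2^{-n\delta}$ per decoder.
\end{enumerate}
Hence, for some $c_1=c_1(Q,\delta)>0$ and all $t$,
\begin{equation}
\E[w_ts_t]\ge1-11\cdot2^{-c_1n}.\label{eq:first}
\end{equation}

\textbf{Second Moment:} If $t\ne t'$, then one satellite of $t$ is not used by $t'$. Averaging $\Lambda_t$ over this satellite alone gives 1, so $\E[\Lambda_t\Lambda_{t'}]=\E\Lambda_{t'}=1$. Also, $K^2\,\Prb(f(t)=f(t')=v)$ is the product of the $K_i$ over the codewords that $t$ and $t'$ share. For $t=t'$ we use $\E[\Lambda_t^2\ind_{\{\Lambda_t\le\lambda\}}]\le\lambda$. Therefore
\[
\E[w_tw_{t'}]\le
\begin{cases}
1,&\text{if they share nothing},\\
K_0,&\text{if they share only }a,\\
K_0K_j,&\text{if they share only }(a,b_j),\\
K\lambda,&\text{if }t=t'.
\end{cases}
\]
The last three cases account for fractions at most $1/N_0$, $1/(N_0N_j)$ and $1/N$ of all pairs. Thus
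\begin{equation}
\E w^2\le1+\frac{K_0-1}{N_0}+\sum_{j=1,2}\frac{K_0K_j-1}{N_0N_j}+\frac{K\lambda}{N}.\label{eq:second}
\end{equation}
Each of the products $K_0$, $K_0K_j$ and $K$ either equals 1 or has a factor with $K_i\le2^{n(r_i-8\delta)}$. In the latter case, \eqref{eq:polytope} bounds it by $2^{n(C-8\delta)}$, $2^{n(C+A_j-8\delta)}$ and $2^{n(R_\Sigma-8\delta)}$, respectively. Recall that $K>1$, and note that $N/\lambda\ge2^{n(R_\Sigma-7\delta)}$. Each of the four fractions in \eqref{eq:second} is therefore at most $2^{-n\delta}$.

Inserting this and \eqref{eq:first} into \eqref{eq:cs} gives, for large $n$,
\[
\E s(v)\ge\frac{(1-11\cdot2^{-c_1n})^2}{1+4\cdot2^{-n\delta}}\ge1-2^{-cn}
\]
with any fixed $0<c<\min\{c_1,\delta\}$. Some realization of the codewords and labels thus has $\Prb(\cG)\ge1-2^{-cn}$.\hfill$\blacksquare$

\end{document}
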